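\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\QM}{Q_{\mathrm M}}
\newcommand{\two}{\mathrm{I\!I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}

\begin{document}

\title[Finite and quasi-local monotone quantities]{Finite and quasi-local monotone quantities for closed three-manifolds with positive scalar curvature}
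\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manea proved a sharp monotonicity formula for Green's function of $-\Delta+3k/4$ on a closed three-manifold with $\scal\ge 6k>0$, assuming that the level sets are connected and that a singular bulk integral is finite. We prove a stronger formula which needs no finiteness assumption. We also find a monotone quantity with no bulk terms at all, and a sharp area-type bound for every regular level set. Manea's conjecture that the singular integral is always finite is shown to be false for smooth metrics, and true for analytic metrics with connected level sets. Finally, the monotonicity fails without connectedness, even on the three-sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We strengthen the monotonicity formula of Manea \cite{Manea} for positive scalar curvature, and we determine which of its two auxiliary hypotheses can be removed.

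Throughout, $(M,g)$ is a smooth, closed, connected Riemannian three-manifold with $\scal\ge 6k$ for some $k>0$. We fix $p\in M$, and $G>0$ is the solution of $(-\Delta+3k/4)G=4\pi\delta_p$. Put $s:=G^{-1}$, with $s(p)=0$. By a regular value we mean a regular value $r\in(0,\max s)$ of $s$. These form an open set of full measure, on which we define
\[
E(r):=\int_{s=r}|\nabla s|^2,\qquad A(r):=\mathrm{area}(s=r),\qquad B(r):=\int_{s=r}\frac1{|\nabla s|^2}.
\]
The round three-sphere of curvature $k$ is denoted by $\Sp^3_k$.

\subsection{The first monotonicity formula}
The quantity considered in \cite[Theorem 1.1]{Manea} is
\begin{equation}\label{eq:QM}
\QM(r):=\frac{E(r)}{r^3}+\frac{3k}{2r^2}\int_0^rA(t)\dd t+\frac{3k^2}{32r^2}\int_0^r(r^2-t^2)B(t)\dd t-\frac{4\pi}r .
\end{equation}
That theorem asserts that $\QM'\ge0$, with equality only on $\Sp^3_k$, under two hypotheses. The regular level sets must be connected, and the integral in the third term, which equals $\int_{s\le r}(r^2-s^2)/|\nabla s|$, must be finite.

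The second hypothesis is a real restriction (Theorem \ref{th:finite} below). We remove it by subtracting from $B$ a square which vanishes on $\Sp^3_k$. Set
\[
B_0(t):=-\frac{2t}{k}\frac{\mathrm d}{\mathrm dt}\left(\frac{A(t)}{t^2}\right),\qquad B_*:=B-\frac{(B-B_0)^2}{B}.
\]
On $\Sp^3_k$ we have $B=B_0=B_*=4\pi t^2$.

\begin{theorem}\label{th:first}
The function $B_*$ is always integrable on $(0,\max s)$, and
\[
Q(r):=\frac{E(r)}{r^3}+\frac{3k}{2r^2}\int_0^rA(t)\dd t+\frac{3k^2}{32r^2}\int_0^r(r^2-t^2)B_*(t)\dd t-\frac{4\pi}r
\]
extends to a locally absolutely continuous function on $(0,\max s]$.

If the regular level sets of $G$ are connected, then $r^3Q'(r)$ is non-negative and non-decreasing on the set of regular values. Moreover, $Q'(r_0)=0$ at a regular value $r_0$ if and only if $\{s\le r_0\}$ is isometric to a geodesic ball of $\Sp^3_k$ with centre $p$.
\end{theorem}

This contains Manea's inequality, because at every regular value where $\QM$ is finite,
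\begin{equation}\label{eq:compare}
\QM'(r)=Q'(r)+\frac{3k^2}{16r^3}\int_0^rt^2\,\frac{(B-B_0)^2}{B}\dd t .
\end{equation}
The improvement is strict: $Q$ is constant both on $\Sp^3_k$ and on the round $\RP^3$ of curvature $k$, whereas $\QM$ is strictly increasing on the latter.

In \cite[Theorem 1.2]{Manea}, a finite monotone quantity is built from $E$ and $A$ alone, under the additional assumption $G\ge\sqrt k/2$. Proposition \ref{prop:variant} gives a sharp quantity of this kind on the whole range of $s$, with no lower bound on $G$.

\subsection{Method and earlier work}
Monotonicity formulae for Green's functions in non-negative Ricci curvature are due to Colding \cite{Colding} and Colding--Minicozzi \cite{CM}. In dimension three, Stern \cite{Stern} combined the Bochner formula with the Gauss--Bonnet theorem on level sets to bring in the scalar curvature. In this way Munteanu and Wang \cite{MW} showed that $E/r^3-4\pi/r$ is non-decreasing for the Green's function of the Laplacian on suitable open manifolds with $\scal\ge0$. Agostiniani, Mazzieri and Oronzio \cite{AMO} proved the Positive Mass Theorem with a related quantity, which is the harmonic counterpart of the function $U$ in Section \ref{sec:first}. For a positive lower bound on the scalar curvature, Agostiniani, Borghini and Mazzieri \cite{ABM} construct mass-type invariants from $p$-harmonic Green's functions on manifolds with boundary.

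Our pointwise computation is the one underlying all these scalar curvature results. The difficulty created by the potential $3k/4$ is that $G$, unlike a harmonic function, may have surfaces of critical points, near which $|\nabla G|^{-1}$ is not integrable. We show that the derivative of the unit normal $\nabla G/|\nabla G|$ is nevertheless integrable. This is enough to carry all our identities across the critical values.

\subsection{Finiteness and connectedness}
It is conjectured in \cite[Section 1.3]{Manea} that the third term of \eqref{eq:QM} is always finite and locally absolutely continuous. We settle this as follows.

\begin{theorem}\label{th:finite}
\begin{enumerate}
\item[(a)] Let $K>k$. There are smooth metrics on $\RP^3$, arbitrarily $C^\infty$-close to the round metric of curvature $K$, for which every level set of $G$ is path-connected and $\QM=+\infty$ on an open subinterval of $(0,\max s)$.
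\item[(b)] If $(M,g)$ is real-analytic and the regular level sets of $G$ are connected, then $\QM$ is finite and locally absolutely continuous on $(0,\max s]$.
\end{enumerate}
\end{theorem}

So the third term has to be changed if the formula is to hold for all smooth metrics with connected level sets. One would also like to drop connectedness. Examples with disconnected level sets appear in \cite[Appendix B]{Manea}, but they are not shown there to violate the inequality. In fact, the unconditional statement is false.

\begin{theorem}\label{th:connected}
For every $k>0$ there are a real-analytic, conformally round metric on the three-sphere with $\scal\ge6k$, a pole $p$, and an open interval of regular values on which $\QM$ is finite and $Q'\le \QM'<0$.
\end{theorem}

We do not know whether connectedness can be dropped when $\ric\ge2kg$.

\subsection{The second monotonicity formula}
Both quantities of \cite{Manea} depend on the whole region $\{s\le r\}$, and so does $Q$. The failure of quasi-locality is pointed out in \cite[Section 4]{Manea}. Our second quantity is computed on a single level set. Let $v:=|\nabla\log G|$, and let $H:=\dv(\nabla s/|\nabla s|)$ be the mean curvature of the level sets. For $0\le\tau\le1$ and regular $r$, put
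\begin{equation}\label{eq:W}
W_\tau(r):=4\pi+\int_{s=r}\left[(1-\tau^2+4\tau^4)\,v^2-\sqrt k\,\tau(1+3\tau^2)\,v-(1-\tau^2)\Big(Hv+\frac{3k}4\Big)\right].
\end{equation}

\begin{theorem}\label{th:second}
If the regular level sets of $G$ are connected, then
\[
\mm(r):=r\min_{0\le\tau\le1}\frac{W_\tau(r)}{\sqrt{1+\tau^2}}
\]
is non-negative and non-decreasing on the set of all regular values. Moreover, $\mm(r_0)=0$ if and only if $(M,g)$ is isometric to $\Sp^3_k$ and $r_0\le\sqrt{2/k}$.
\end{theorem}

The value $\sqrt{2/k}$ corresponds to the equator, beyond which no rigidity statement of this kind can hold (Remark \ref{rem:equator}). The proof compares $G$ with a two-parameter family of radial solutions on the hemisphere. The same family gives the following bound.

\begin{corollary}\label{cor:area}
If the regular level sets of $G$ are connected, then for every regular value $r$,
\[
\left(\int_{s=r}|\nabla G|\right)^2\le\frac{4\pi}{k}\int_{s=r}|\nabla G|^2 .
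\]
Equality holds if and only if $\{s\le r\}$ is isometric to a hemisphere of $\Sp^3_k$ with centre $p$.
\end{corollary}

If $|\nabla G|$ is constant on the level set, this says that its area is at most $4\pi/k$. It may thus be seen as a potential-theoretic analogue of the width estimate of Marques and Neves \cite{MN}.

\subsection{Organization of the paper}
Theorems \ref{th:first} and \ref{th:second} are proved in Sections \ref{sec:first} and \ref{sec:second}, and Corollary \ref{cor:area} in Section \ref{sec:app}. Appendix \ref{app:int} contains the analysis at the pole and at the critical points. Appendices \ref{app:conn} and \ref{app:finite} prove Theorems \ref{th:connected} and \ref{th:finite}, respectively.

\section{The proof of Theorem \ref{th:first}}\label{sec:first}

Write $w:=|\nabla s|$ and $\nu:=\nabla s/w$. The equation for $G$ reads
\begin{equation}\label{eq:Deltas}
\Delta s=\frac{2w^2}{s}-\frac{3k}4s\qquad\text{on }M\setminus\{p\}.
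\end{equation}
For a regular level set $\Sigma$, with second fundamental form $\two$ and traceless part $\two^\circ$, define
\[
\D:=2\pi(2-\chi(\Sigma))+\int_\Sigma\left(\frac{\scal-6k}2+\frac{|\nabla^\Sigma w|^2}{w^2}+\frac{|\two^\circ|^2}2\right).
\]
If $\Sigma$ is connected, every term of $\D$ is non-negative. We state the variation formulae for an arbitrary parametrization of the level sets, since a different one is used in Section \ref{sec:second}.

\begin{proposition}\label{prop:var}
Let $f=\psi(s)$ with $\psi$ smooth and $\psi'>0$, and let $u:=|\nabla f|$. At regular levels,
\[
\frac{\mathrm d}{\mathrm dt}\int_{f=t}1=\int_{f=t}\frac Hu,\qquad
\frac{\mathrm d}{\mathrm dt}\int_{f=t}u=\int_{f=t}\frac{\Delta f}u,\qquad
\frac{\mathrm d}{\mathrm dt}\int_{f=t}u^2=\int_{f=t}(2\Delta f-Hu),
\]
\[
\frac{\mathrm d}{\mathrm dt}\int_{f=t}Hu=4\pi-\D+\int_{f=t}\left(\frac{H\Delta f}u-3k-\frac34H^2\right).
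\]
\end{proposition}

\begin{proof}
The flux of a vector field $V$ through $\{f=t\}$ has derivative $\int_{f=t}u^{-1}\dv V$. Since $\Delta f=\nu(u)+Hu$, the first three formulae follow by taking $V=\nu$, $u\nu$ and $u^2\nu$.

For the last one, take $V=u(H\nu-\nabla_\nu\nu)$. We have $\nabla_\nu\nu=\nabla^\Sigma u/u=\nabla^\Sigma w/w$, and the Ricci identity gives $\dv(H\nu-\nabla_\nu\nu)=H^2-|\two|^2-\ric(\nu,\nu)$. Hence
\begin{equation}\label{eq:divV}
\frac{\dv V}u=\frac{H\Delta f}u-|\two|^2-\ric(\nu,\nu)-\frac{|\nabla^\Sigma w|^2}{w^2}.
\end{equation}
By the Gauss equation, $|\two|^2+\ric(\nu,\nu)=\frac12\scal-K_\Sigma+\frac12|\two^\circ|^2+\frac34H^2$, where $K_\Sigma$ is the Gauss curvature. The Gauss--Bonnet theorem finishes the proof.
\end{proof}

Put
\[
P(r):=\int_{s=r}Hw,\qquad U(r):=4\pi r+\frac{E(r)}r-P(r),\qquad X:=H-\frac{2w}s .
\]
By Proposition \ref{prop:var} and \eqref{eq:Deltas},
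\begin{equation}\label{eq:EP}
E'=\frac{4E}r-\frac{3k}2rA-P,\qquad P'=4\pi-\D+\frac{2P}r-\frac{3k}4rA'-3kA-\frac34\int_{s=r}H^2 .
\end{equation}
Since $\int_{s=r}X^2=\int_{s=r}H^2-4P/r+4E/r^2$, it follows that
\begin{equation}\label{eq:U}
r^3\Big(\frac E{r^3}-\frac{4\pi}r\Big)'=U-\frac{3k}2rA,\qquad U'=\D+\frac34\int_{s=r}X^2+\frac{3k}2A+\frac{3k}4rA' .
\end{equation}

The next lemma covers all the equality cases in the paper.

\begin{lemma}\label{lem:rigid}
Let $r_0$ be a regular value. Suppose that each regular level set in $\{s\le r_0\}$ is connected, has $\D=0$, and has constant mean curvature. Then $\{s\le r_0\}$ is isometric to a geodesic ball of $\Sp^3_k$ with centre $p$. If, in addition, $X\to0$ at $p$, then $(M,g)$ is isometric to $\Sp^3_k$.
\end{lemma}

\begin{proof}
Let $r_1>0$ be the smaller of $r_0$ and the first critical value of $s$. On $\{0<s<r_1\}$, both $w$ and $H$ are functions of $s$, the level sets are umbilic, and $\scal=6k$. So $g=\mathrm d\rho^2+f(\rho)^2g_1$ there, where $\rho$ is the distance to $p$. Smoothness at $p$ allows us to take for $g_1$ the unit round metric, with $f(0)=0$ and $f'(0)=1$. The equation $\scal=6k$ is $2ff''+f'^2-1+3kf^2=0$. It implies that $f(1-f'^2-kf^2)$ is constant, hence zero, and then that $f''=-kf$. Thus $\{s<r_1\}$ is a round ball.

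Suppose that $r_1<r_0$. As $t\uparrow r_1$, the flux $\int_{s=t}|\nabla G|=\frac{3k}4\int_{s>t}G$ stays bounded away from zero, and $A(t)\le4\pi/k$. So $w$ stays bounded away from zero. Since $\Delta G>0$, the function $s$ has no local minimum other than $p$, so $\{s=r_1\}$ lies in the closure of $\{s<r_1\}$. Therefore $r_1$ is regular, a contradiction. This proves the first claim.

For the second claim we use the conformal blow-up, as in \cite{Manea}. Near $p$ the function $G$ is radial, so
\[
G=\frac{\sqrt k}{2\sin(\sqrt k\rho/2)}+\frac{c}{\cos(\sqrt k\rho/2)}
\]
for a constant $c$, and $X\to2c$ at $p$. If $c=0$, then the complete metric $G^4g$ on $M\setminus\{p\}$ is Euclidean outside a compact set. Its scalar curvature is $G^{-4}(\scal-6k)\ge0$, so it is flat $\R^3$ by the rigidity case of the Positive Mass Theorem \cite{SY}. In this metric, \eqref{eq:Deltas} becomes $-\Delta s=\frac{3k}4s^5$. Hence $s$ is analytic on $\R^3$. It agrees near infinity with the stereographic conformal factor of $\Sp^3_k$, so it does so everywhere, and $g$ is round.
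\end{proof}

\begin{proof}[Proof of Theorem \ref{th:first}]
By Proposition \ref{prop:var},
\begin{equation}\label{eq:B0}
\int_{s=t}\frac Xw=A'-\frac{2A}t=-\frac{kt}2B_0 .
\end{equation}
Since $B_*=2B_0-B_0^2/B$, the Cauchy--Schwarz inequality gives
\[
|B_*(t)|\le\frac4{kt}\int_{s=t}\frac{|X|}w+\frac4{k^2t^2}\int_{s=t}X^2 .
\]
The right-hand side is bounded near $t=0$ by \eqref{eq:pole}, and integrable away from $t=0$ by Lemma \ref{lem:AC}(a). So $B_*$ is integrable. By Lemma \ref{lem:AC}(b), $Q$ is locally absolutely continuous.

At regular values, the first identity of \eqref{eq:U} gives
\begin{equation}\label{eq:Qprime}
r^3Q'(r)=U(r)-3k\int_0^rA\dd t+\frac{3k^2}{16}\int_0^rt^2B_*\dd t .
\end{equation}
The right-hand side is locally absolutely continuous by Lemma \ref{lem:AC}(b), and it tends to zero as $r\downarrow0$ by \eqref{eq:pole}. By \eqref{eq:U} and \eqref{eq:B0},
\[
U'=\D+\frac34\int_{s=r}X^2+3kA-\frac{3k^2}8r^2B_0 .
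\]
So the derivative of \eqref{eq:Qprime} is $\D+\frac34\int_{s=r}X^2-\frac{3k^2}{16}r^2B_0^2/B$. Using \eqref{eq:B0} to write this as a square, we obtain
\begin{equation}\label{eq:quant}
r^3Q'(r)=\int_0^r\left[\D(t)+\frac34\int_{s=t}\Big(X+\frac{ktB_0(t)}{2B(t)\,w}\Big)^2\right]\dd t .
\end{equation}
When the regular level sets are connected, the integrand is non-negative, which proves the monotonicity.

If $Q'(r_0)=0$, the integrand vanishes at almost every $t\le r_0$, and by continuity at every regular one. On these level sets $\D=0$, so $w$ is constant, and then $H$ is constant. Lemma \ref{lem:rigid} applies. Conversely, if $\{s\le r_0\}$ is a round ball with centre $p$, then $G$ is radial there by uniqueness for the Dirichlet problem. The integrand of \eqref{eq:quant} then vanishes by \eqref{eq:B0}.
\end{proof}

Completing a different square gives a quantity in which no derivative of $A$ appears.

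\begin{proposition}\label{prop:variant}
Suppose that the regular level sets are connected, and put $z(t):=(E(t)/4\pi t^2)^{1/2}$. Then
\[
Q_1(r):=\frac{E(r)}{r^3}-\frac{4\pi}r+\frac{\pi k^2r^3}{20}+\int_0^r\left[\frac{3k}8\Big(\frac1{t^2}+\frac1{r^2}\Big)A+3\pi k\Big(1-\frac{3t^2}{r^2}\Big)z-\frac{9k^2}{16}\Big(1-\frac{t^2}{r^2}\Big)\frac Az\right]\dd t
\]
is finite, locally absolutely continuous and non-decreasing on $(0,\max s)$. Its derivative vanishes at a regular value if and only if $(M,g)$ is isometric to $\Sp^3_k$.
\end{proposition}

\begin{proof}
We have $(EA)^{1/2}\ge\int_{s=t}w=\frac{3k}4t^2\int_{s>t}G$, and $A$ is bounded by Lemma \ref{lem:AC}(c). So $z$ is positive and locally absolutely continuous on $(0,\max s)$, and $z\to1$ as $t\downarrow0$. This gives the finiteness and regularity of $Q_1$. By \eqref{eq:U} and an integration by parts,
\[
r^3Q_1'=U-\frac{3k}4rA-\int_0^r\left[\frac{3k}4A+6\pi kt^3z'+\frac{9k^2t^2A}{8z}-\frac{3\pi k^2t^4}4\right]\dd t .
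\]
On the other hand, \eqref{eq:U}, \eqref{eq:pole} and Lemma \ref{lem:AC} give
\begin{equation}\label{eq:F0}
U-\frac{3k}4rA\ge\int_0^r\left[\D+\frac34\int_{s=t}X^2+\frac{3k}4A\right]\dd t .
\end{equation}
By \eqref{eq:EP}, $\int_{s=t}Xw=P-2E/t=-8\pi t^2zz'-\frac{3k}2tA$. Combining these three facts,
\[
r^3Q_1'(r)\ge\int_0^r\left[\D+\frac34\int_{s=t}\Big(X+\frac{ktw}{2z}\Big)^2\right]\dd t\ge0 .
\]
If the left-hand side vanishes, then $\D=0$ and $X=-ktw/(2z)$ on the regular levels $t\le r$. In particular $X\to0$ at $p$, and Lemma \ref{lem:rigid} gives $M=\Sp^3_k$. On $\Sp^3_k$ we have $z=w^2$ and $X=-kt/(2w)$, and \eqref{eq:F0} is an equality because no critical value is crossed. So $Q_1'=0$ there.
\end{proof}

\section{The proof of Theorem \ref{th:second}}\label{sec:second}

In this section and the next, the regular level sets are connected and we rescale so that $k=1$. For $|b|<a$, let
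\[
\Gamma(\rho):=\frac a{2\sin(\rho/2)}+\frac b{2\cos(\rho/2)},\qquad 0<\rho\le\frac\pi2 .
\]
Then $\Gamma>0$ and $\Gamma'<0$. It is a radial solution on the unit sphere: $\Gamma''+h\Gamma'=\frac34\Gamma$, where $h:=2\cot\rho$. We abbreviate
\[
S:=\sin\rho,\qquad N:=\cos\rho,\qquad\sigma:=-\frac{3\Gamma}{4\Gamma'}>0 .
\]
On $\{G\ge\Gamma(\pi/2)\}$, define a function $\rho$ by $G=\Gamma(\rho)$, and put $u:=|\nabla\rho|$. The equations for $G$ and $\Gamma$ give
\begin{equation}\label{eq:rho}
\Delta\rho=(h+\sigma)u^2-\sigma,\qquad\sigma'=\sigma^2+h\sigma-\frac34 .
\end{equation}
The argument rests on the signs of the two functions
\[
\alpha:=\frac{15}4N-3\sigma^2N-\frac{4-7S^2}S\,\sigma,\qquad\beta:=2\sigma(S-\sigma N).
\]

\begin{lemma}\label{lem:signs}
We have $\alpha>0$ and $\beta>0$ on $(0,\pi/2)$.
\end{lemma}

\begin{proof}
Fix $a$ and $\rho<\pi/2$. As $b$ increases, $\Gamma$ increases and $-\Gamma'$ decreases. Hence $0<\sigma<\sigma_1$, where $\sigma_1$ is the value for $b=a$, which corresponds to Green's function of $\RP^3$. Explicitly,
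\[
\sigma_1=\frac{3S(1+S)}{2N(2+S)},\qquad S-\sigma_1N=\frac{S(1-S)}{2(2+S)}>0 .
\]
Thus $\beta>0$. As a function of $\sigma$, the expression $\alpha$ is concave, and it is positive at $\sigma=0$. At $\sigma=\sigma_1$,
\[
N\alpha=\frac{3(1+S)}{4(2+S)^2}\Big[5(1-S)(2+S)^2-9S^2(1+S)-2(2+S)(4-7S^2)\Big]=\frac{3(1+S)(1-S)^2}{(2+S)^2}>0 .
\]
So $\alpha>0$ for all $\sigma\in[0,\sigma_1]$.
\end{proof}

Let $\Sigma_\rho$ denote the level set $\{G=\Gamma(\rho)\}$.

\begin{proposition}\label{prop:M}
The quantity
\[
\M_{a,b}(\rho):=4\pi S+\int_{\Sigma_\rho}\left(\frac{u^2}S-2Su-NHu-\sigma N(1-u)^2\right)
\]
tends to zero as $\rho\downarrow0$. For regular levels $0<\rho_1<\rho_2\le\pi/2$ in the range of $\rho$,
\begin{equation}\label{eq:M}
\M_{a,b}(\rho_2)-\M_{a,b}(\rho_1)\ge\int_{\rho_1}^{\rho_2}\left[N\D+\int_{\Sigma_\rho}\left(\frac{3N}4(H-hu)^2+\Big(\alpha+\frac\beta u\Big)(u-1)^2\right)\right]\dd\rho .
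\end{equation}
In particular, $\M_{a,b}$ is non-negative and non-decreasing.
\end{proposition}

\begin{proof}
By \eqref{eq:pole}, near $p$ we have $u\to a$ and $H=O(1/\rho)$, and $\Sigma_\rho$ has area $O(\rho^2)$. So $\M_{a,b}=O(\rho)$.

In this proof, let $e,\phi,A,C,q$ be the integrals over $\Sigma_\rho$ of $u^2,u,1,u^{-1},Hu$, respectively, and let primes denote derivatives in $\rho$. With $\mu:=\sigma N-1/S$ and $\kappa:=2(S-\sigma N)$, we have
\[
\M_{a,b}=4\pi S-N(q+\sigma A)-\mu e-\kappa\phi .
\]
By Proposition \ref{prop:var} and \eqref{eq:rho},
\[
e'=2(h+\sigma)e-2\sigma A-q,\qquad\phi'=(h+\sigma)\phi-\sigma C,
\]
\[
(q+\sigma A)'=4\pi-\D-\frac34\int_{\Sigma_\rho}(H-hu)^2+\Big(\sigma-\frac h2\Big)q+\frac34h^2e+(\sigma'-3)A .
\]
It follows that
\[
\M_{a,b}'=N\D+\frac{3N}4\int_{\Sigma_\rho}(H-hu)^2-(c_qq+c_ee+c_\phi\phi+c_AA+c_CC).
\]
Using the equation for $\sigma'$ in \eqref{eq:rho}, the coefficients are
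\begin{align*}
c_q&=-S+N(\sigma-h/2)-\mu=0,\\
c_e&=\mu'+2(h+\sigma)\mu+\tfrac34Nh^2=-\tfrac{15}4N+3\sigma^2N+\tfrac{4-7S^2}S\sigma=-\alpha,\\
c_\phi&=\kappa'+(h+\sigma)\kappa=\tfrac{15}2N-4\sigma^2N+\tfrac{12S^2-8}S\sigma=2\alpha-\beta,\\
c_A&=-S\sigma+N(\sigma'-3)-2\sigma\mu=-\tfrac{15}4N-\sigma^2N+\tfrac{4-3S^2}S\sigma=2\beta-\alpha,\\
c_C&=-\sigma\kappa=-\beta .
\end{align*}
Now
\[
\alpha u^2-(2\alpha-\beta)u-(2\beta-\alpha)+\frac\beta u=\Big(\alpha+\frac\beta u\Big)(u-1)^2 ,
\]
so at regular levels $\M_{a,b}'$ equals the integrand in \eqref{eq:M}. By Lemma \ref{lem:AC}(b), the functions $e,\phi,q$ are locally absolutely continuous. The area enters $\M_{a,b}$ with the coefficient $-\sigma N\le0$, so Lemma \ref{lem:AC}(c) yields \eqref{eq:M}. The last assertion follows from Lemma \ref{lem:signs}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:second}]
Take $b=0$. Then $\{s=r\}=\Sigma_\rho$ with $2\sin(\rho/2)=ar$, and $\rho\le\pi/2$ precisely when $a\le\sqrt2/r$. Put $\tau:=\tan(\rho/2)$, which runs through $(0,1]$ as $a$ runs through $(0,\sqrt2/r]$. On this level set,
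\[
S=\frac{2\tau}{1+\tau^2}=\frac{ar}{\sqrt{1+\tau^2}},\qquad N=\frac{1-\tau^2}{1+\tau^2},\qquad\sigma=\frac{3\tau}2,\qquad u=2\tau v .
\]
Therefore
\[
\frac{\M_{a,0}}S=4\pi+\int_{s=r}\Big[(1+\tau^2)^2v^2-4\tau v-(1-\tau^2)Hv-\tfrac34(1-\tau^2)(1-2\tau v)^2\Big]=W_\tau(r),
\]
and so
\[
\mm(r)=\inf_{0<a\le\sqrt2/r}\ \frac1a\,\M_{a,0}\Big(2\arcsin\frac{ar}2\Big).
\]
Each function under the infimum is non-negative and non-decreasing in $r$, and the set of admissible $a$ shrinks as $r$ grows. Hence $\mm$ is non-negative and non-decreasing.

Suppose that $\mm(r_0)=0$. By \eqref{eq:F0}, $r_0W_0(r_0)=U(r_0)-\frac34r_0A(r_0)>0$, so the minimum is attained at some $\tau>0$. For the corresponding $a$, \eqref{eq:M} gives $\D=0$, $u=1$ and $H=2\cot\rho$ on all regular level sets in $\{s\le r_0\}$. Since $u\to a$ at $p$, we get $a=1$, and hence $r_0\le\sqrt2$. Moreover, $X=2\cot\rho-\cot(\rho/2)\to0$ at $p$, so $M=\Sp^3_1$ by Lemma \ref{lem:rigid}. Conversely, on $\Sp^3_1$ with $a=1$, the function $\rho$ is the distance to $p$, and $\M_{1,0}=0$ on $(0,\pi/2]$.
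\end{proof}

\section{An application, and the role of the equator}\label{sec:app}

The parameter $b$ allows us to place any level set at the equator of a model with any prescribed slope.

\begin{proof}[Proof of Corollary \ref{cor:area}]
Let $\lambda:=\int_{s=r}|\nabla G|^2\big/\int_{s=r}|\nabla G|$, and choose $a,b$ with
\[
\Gamma(\pi/2)=\frac{a+b}{\sqrt2}=\frac1r,\qquad-\Gamma'(\pi/2)=\frac{a-b}{2\sqrt2}=\lambda .
\]
Then $|b|<a$, and $u=|\nabla G|/\lambda$ on $\{s=r\}=\Sigma_{\pi/2}$. By Proposition \ref{prop:M},
\[
0\le\M_{a,b}(\pi/2)=4\pi+\int_{s=r}(u^2-2u)=4\pi-\frac{\big(\int_{s=r}|\nabla G|\big)^2}{\int_{s=r}|\nabla G|^2}.
\]
If equality holds, \eqref{eq:M} and Lemma \ref{lem:rigid} show that $\{s\le r\}$ is a round ball with centre $p$ whose boundary has $H=2\cot(\pi/2)=0$. So it is a hemisphere. Conversely, on such a hemisphere $G$ is radial and the boundary has area $4\pi$.
\end{proof}

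\begin{remark}\label{rem:equator}
The condition $\mm(r)=0$ depends only on $g$ and $\nabla\log G$ near $\{s=r\}$. No such condition can hold at a level of $\Sp^3_1$ beyond the equator and also characterize $\Sp^3_1$.

To see this, fix $\rho_0<\pi/2$ and solve $f''=-Kf$ with $f(0)=0$ and $f'(0)=1$. Here $1\le K\le2$ is smooth, $K=1$ on $[0,\rho_0]$, and $K=2$ on $[\rho_0+\delta,\infty)$. For small $\delta$, the first zero of $f'$ lies beyond $\rho_0+\delta$, and up to that zero $(1-f'^2-f^2)'=2(K-1)ff'\ge0$. Reflecting $\mathrm d\rho^2+f^2g_{\Sp^2}$ there gives a smooth, non-round three-sphere with sectional curvature at least $1$. It contains a round cap of radius $\rho_0$. If $p$ is the opposite pole, then on this cap $G$ is a constant multiple of Green's function of $\Sp^3_1$.
\end{remark}

\appendix

\section{The pole, and integration across critical values}\label{app:int}

Let $d$ be the distance to $p$. The standard parametrix construction gives $G=d^{-1}+\mathrm{const}+O(d)$, where the $j$-th derivatives of the remainder are $O(d^{1-j})$ for $j=1,2$ (cf.\ \cite[Lemma 6.4]{LP}). So there are no critical points near $p$, and
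\begin{equation}\label{eq:pole}
w=1+O(s),\qquad H=\frac2s+O(1),\qquad X=O(1),\qquad A(r)=4\pi r^2+O(r^3).
\end{equation}
Let $Z\subset M\setminus\{p\}$ be the critical set of $G$, which is compact. At each point of $Z$ we have $\Delta G>0$, so $\hess G$ has a positive eigenvalue. The Morse lemma with parameters then gives local coordinates $(x,y)\in\R\times\R^2$ in which
\begin{equation}\label{eq:normal}
G=\tfrac12x^2+f(y)
\end{equation}
with $f$ smooth. In particular, $Z$ has measure zero. The analytic version of this normal form is used in \cite[Appendix C]{Manea}.

\begin{lemma}\label{lem:nu}
For every $\varepsilon>0$, the functions $|\nabla\nu|$ and $w|\nabla\nu|^2$ are integrable on $\{s\ge\varepsilon\}\setminus Z$.
\end{lemma}

\begin{proof}
Since $w|\nabla\nu|\le|\hess s|$ is bounded, it suffices to integrate $|\nabla\nu|$ in a small chart of the form \eqref{eq:normal}. Put $\xi:=(x,Df(y))$, and use Euclidean norms. The vector $\nu$ is a smooth function of the base point and of $\xi/|\xi|$, so
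\[
|\nabla\nu|\le C\left(1+\frac{|Df|}{x^2+|Df|^2}+\frac{|D^2f|}{(x^2+|Df|^2)^{1/2}}\right).
\]
The integral of the second term in $x$ is at most $\pi$. The third term vanishes for almost every $y$ with $Df(y)=0$. Elsewhere it is at most $|x|^{-3/4}|D^2f||Df|^{-1/4}$.

It is therefore enough to prove that $|D\varphi|^2|\varphi|^{-1/2}\mathbf 1_{\{\varphi\ne0\}}$ is locally integrable for each $\varphi=\partial_if$. Let $\theta_\delta(t):=\int_0^t(\tau^2+\delta)^{-1/4}\dd\tau$, so that $|\theta_\delta(t)|\le2|t|^{1/2}$. For a cutoff function $\zeta\ge0$ on $\R^2$,
\[
\int\zeta\,\frac{|D\varphi|^2}{(\varphi^2+\delta)^{1/4}}=-\int\theta_\delta(\varphi)\dv(\zeta D\varphi).
\]
The right-hand side is bounded independently of $\delta$, and we let $\delta\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:AC}
Let $\varepsilon>0$ and $\Phi(r):=\int_{s=r}w$. Derivatives below are taken at regular values.
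\begin{enumerate}
\item[(a)] The functions $E$, $A$, $\D$, $\int_{s=t}|H|/w$ and $\int_{s=t}H^2$, and the derivatives $E',\Phi',P',A'$, are integrable on $(\varepsilon,\max s)$.
\item[(b)] If $Y\in\{E,\Phi,P\}$, then $Y(r_2)-Y(r_1)=\int_{r_1}^{r_2}Y'$ for all regular values $r_1<r_2$. Thus $Y$ extends to an absolutely continuous function on $[\varepsilon,\max s]$.
\item[(c)] If $\omega\ge0$ is smooth, then $\omega(r_2)A(r_2)-\omega(r_1)A(r_1)\le\int_{r_1}^{r_2}(\omega A)'$ for all regular values $r_1<r_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $|H|$, $|\two|$ and $|\nabla^\Sigma w|/w$ is at most $C|\nabla\nu|$, and $|K_\Sigma|\le C(1+|\nabla\nu|^2)$. So (a) follows from Lemma \ref{lem:nu}, Proposition \ref{prop:var} and the coarea formula.

For the rest, we cut off near $Z$, as in \cite{AMO}. Let $\Omega:=\{r_1\le s\le r_2\}$, and let $V$ be one of the vector fields
\[
\pm w^2\nu,\qquad\pm w\nu,\qquad\pm w(H\nu-\nabla_\nu\nu),\qquad\omega(s)\nu .
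\]
Their fluxes are $\pm E$, $\pm\Phi$, $\pm P$ and $\omega A$. By Lemma \ref{lem:nu} and \eqref{eq:divV}, $\dv V$ is integrable on $\Omega\setminus Z$. We claim that, wherever $w$ is small,
\[
\langle V,\nabla w\rangle\le Cw(1+|\nabla\nu|).
\]
For the first three types this holds because $|\nabla w|$ is bounded. For the last one, $\langle V,\nabla w\rangle=\omega(\Delta s-Hw)$, and $\Delta s<0$ where $w$ is small, by \eqref{eq:Deltas}.

Let $\eta$ be smooth and non-decreasing, with $\eta=0$ on $[0,1/2]$ and $\eta=1$ on $[1,\infty)$. For small $\delta>0$, the divergence theorem applied to $\eta(w/\delta)V$ gives
\[
\int_{s=r_2}\langle V,\nu\rangle-\int_{s=r_1}\langle V,\nu\rangle\le\int_\Omega\eta(w/\delta)\dv V+C\int_{\Omega\cap\{0<w<\delta\}}(1+|\nabla\nu|).
\]
As $\delta\downarrow0$, the right-hand side tends to $\int_{\Omega\setminus Z}\dv V$. By the coarea formula, this is the integral over $(r_1,r_2)$ of the derivative of the flux. This proves (c), and the two choices of sign prove (b).
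\end{proof}

\section{Connectedness of the level sets is necessary}\label{app:conn}

The example consists of two nearly round spheres joined by a Schwarzschild neck, with the pole on the neck.

\begin{proof}[Proof of Theorem \ref{th:connected}]
By scaling, one value of $k$ suffices. For $\varepsilon>0$, define on $\R^3$
\[
f_1:=(1+\varepsilon^2|x|^2)^{-1/2},\qquad f_2:=(\varepsilon^2+|x|^2)^{-1/2},\qquad f:=f_1+f_2,\qquad g_\varepsilon:=f^4g_{\R^3}.
\]
The inversion $x\mapsto x/|x|^2$ is an isometry, so $g_\varepsilon$ extends to an analytic, conformally round metric on the three-sphere. Since $-\Delta f_i=3\varepsilon^2f_i^5$,
\[
\scal=24\varepsilon^2\,\frac{f_1^5+f_2^5}{(f_1+f_2)^5}\in\Big[\frac32\varepsilon^2,\,24\varepsilon^2\Big].
\]
We take $k:=\varepsilon^2/4$ and fix $p$ with $|p|=1$. As $\varepsilon\downarrow0$, $g_\varepsilon$ converges smoothly on compact subsets of $\R^3\setminus\{0\}$ to $g_0:=(1+|x|^{-1})^4g_{\R^3}$.

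\emph{Convergence of $G$.} Green's function of $-\Delta+\scal/8$ is $\widehat G:=(f(p)f(x)|x-p|)^{-1}$, and
\[
\|\widehat G\|^2_{L^2(g_\varepsilon)}\le C\int_{\R^3}\frac{f_1^4+f_2^4}{|x-p|^2}\dd x\le\frac C\varepsilon .
\]
The difference $\varphi:=G-\widehat G$ lies in $W^{2,2}$ and satisfies
\[
0\le\Big(-\Delta+\frac{3k}4\Big)\varphi=\frac{\scal-6k}8\,\widehat G\le3\varepsilon^2\widehat G .
\]
Testing with $\varphi$ gives $\int(|\nabla\varphi|^2+\varepsilon^2\varphi^2)\le C\varepsilon^2\|\widehat G\|_{L^2}^2\le C\varepsilon$. The Sobolev inequality $\|\varphi\|_{L^6}^2\le C\int(|\nabla\varphi|^2+\frac18\scal\varphi^2)$ is conformally invariant, so $\|\varphi\|_{L^6}\to0$. By interior estimates, $\varphi\to0$ locally uniformly on $\R^3\setminus\{0\}$ and smoothly away from $p$, while $|\nabla\varphi|\le C/|x-p|$ near $p$.

Consequently, $w$ has uniform positive upper and lower bounds near $p$, and
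\[
s\longrightarrow s_0:=2(1+|x|^{-1})\,|x-p|
\]
smoothly on compact subsets of $\R^3\setminus\{0,p\}$. The function $s_0$ is proper on $\R^3\setminus\{0\}$. For fixed $R$ and small $\varepsilon$, the maximum principle for $G$ shows that $\{s\le2R\}$ lies in the compact set $\{s_0\le3R\}$.

\emph{The bulk terms.} Every critical point of $s_0$ lies on the line $\R p$. For $t>0$ we have $s_0(tp)=2|t-t^{-1}|$ and $s_0(-tp)=2(2+t+t^{-1})$, so the only critical point is $-p$. It is non-degenerate, since the Hessian there is positive along the line and negative definite along the unit sphere. Hence $\int_{s\le2R}(w+w^{-1})$ stays bounded as $\varepsilon\downarrow0$. So $\QM$ is finite on $(0,2R]$ and, as in \eqref{eq:Qprime},
\[
r^3\QM'(r)=U(r)-3k\int_{s\le r}w+\frac{3k^2}{16}\int_{s\le r}\frac{s^2}w=U(r)+O(\varepsilon^2).
\]

\emph{The boundary term.} For large $r$, the level set $\{s_0=r\}$ has two components, exchanged by the inversion. The outer one is asymptotic to the Euclidean sphere of radius $r/2$, with $|\nabla s_0|\to2$. Each component thus contributes $4\pi r+o(r)$ to $E/r$ and $8\pi r+o(r)$ to $P$. So $U(r)=-4\pi r+o(r)$ for the pair $(g_0,s_0)$.

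Choose first $R$ large and then $\varepsilon$ small. Then $[R,2R]$ consists of regular values of $s$, and $\QM'<0$ on it. By \eqref{eq:compare}, $Q'\le\QM'$.
\end{proof}

On the same interval $\mm\le rW_0\le U<0$, so Theorem \ref{th:second} also needs connectedness.

\section{Finiteness of the third term of \texorpdfstring{\eqref{eq:QM}}{(1.1)}}\label{app:finite}

It was observed in \cite[Appendix C]{Manea} that a surface of critical points above the minimum level of $G$ makes the third term infinite, but no closed example was known. We obtain one by lifting a disc of the critical $\RP^2\subset\RP^3$ slightly above the minimum, and then solving for the metric.

\begin{proof}[Proof of Theorem \ref{th:finite}(a)]
Rescale so that $K=1>k$, and put $c:=3k/4$. Write $\RP^3\setminus\{p\}$ as the quotient of $(-\pi/2,\pi/2)\times\Sp^2$ by $(x,y)\mapsto(-x,-y)$, with round metric $\mathrm dx^2+\cos^2x\,g_{\Sp^2}$. Its Green's function is an even, positive function $\gamma(x)$ with $(\cos^2x\,\gamma')'=c\cos^2x\,\gamma$. Thus $\gamma''(0)>0$, and $\gamma'>0$ for $x>0$. All the data constructed below are even in $x$ and in $y$, so they descend to $\RP^3$.

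\emph{The function.} Let $f\colon\Sp^2\to[0,1]$ be a smooth, non-decreasing function of $y_3^2$, equal to $0$ on the equator and to $1$ near the poles. Let $\theta(x)$ be an even cutoff function, supported in $(-1/2,1/2)$ and equal to $1$ near $0$. With $\Delta_y$ the Laplacian of $\Sp^2$, set
\[
G_\varepsilon:=\gamma+\varepsilon\psi,\qquad\psi:=\theta(x)\Big(f+\frac{x^2}2(cf-\Delta_yf)\Big).
\]
For small $\varepsilon>0$, the function $\Lambda:=x^{-1}\cos^2x\,\partial_xG_\varepsilon$ is smooth and uniformly positive on $|x|\le1$. Put $T:=\partial_x(\cos^2x\,\partial_x\psi)-c\cos^2x\,\psi$. The function $T+\Delta_y\psi$ is even in $x$ and vanishes at $x=0$. So it equals $x^2F$ for a smooth function $F$.

\emph{The metric near $\RP^2$.} For a metric $\mathrm dx^2+J(x,y)g_{\Sp^2}$, the equation $\Delta G_\varepsilon=cG_\varepsilon$ reads
\[
\partial_x(J\partial_xG_\varepsilon)+\Delta_yG_\varepsilon=cJG_\varepsilon .
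\]
With $J=(1+x^2z)\cos^2x$, this holds provided that
\[
x\,\partial_xz+az=q,\qquad a:=2+\varepsilon T/\Lambda,\qquad q:=-\varepsilon F/\Lambda .
\]
A solution on $|x|\le1$ is
\[
z(x,y):=\int_0^1q(tx,y)\exp\left(-\int_t^1a(\tau x,y)\frac{\mathrm d\tau}\tau\right)\frac{\mathrm dt}t .
\]
For small $\varepsilon$ we have $a\ge1$, so the exponential is at most $t$, and its derivatives of order $m$ in $(x,y)$ are $O(t(1+|\log t|)^m)$. Hence $z$ is smooth, and it is $O(\varepsilon)$ in every $C^m$ norm. For $1/2\le|x|\le1$ we have $T=F=0$, so there $1+x^2z=:\omega(y)$ does not depend on $x$.

\emph{Returning to the round metric.} On $1/2\le|x|\le1$ we have $G_\varepsilon=\gamma(x)$. Let $\zeta(x)$ be smooth and even, equal to $1$ near $|x|=1/2$ and to $0$ near $|x|=1$. On this region we use instead the metric
\[
\ell^2\mathrm dx^2+\ell\,\omega^{\zeta}\cos^2x\,g_{\Sp^2},\qquad\ell:=\left(1+\frac{\gamma'\zeta'\log\omega}{c\gamma}\right)^{1/2}.
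\]
For this metric,
\[
\Delta\gamma=\frac{\partial_x(\omega^\zeta\cos^2x\,\gamma')}{\ell^2\omega^\zeta\cos^2x}=\frac{c\gamma+\gamma'\zeta'\log\omega}{\ell^2}=c\gamma .
\]
It agrees with the previous metric near $|x|=1/2$, and with the round one near $|x|=1$. We keep the round metric for $|x|\ge1$. The resulting smooth metrics on $\RP^3$ converge in $C^\infty$ to the round metric as $\varepsilon\downarrow0$, and in particular they have $\scal>6k$. Nothing has changed near $p$, so $G_\varepsilon$ is their Green's function.

\emph{Conclusion.} For fixed $y$, $G_\varepsilon$ increases strictly from $\gamma(0)+\varepsilon f(y)$ to $+\infty$ as $x$ runs through $[0,\pi/2)$. So $\{G_\varepsilon=t\}$ is the image in $\RP^3$ of a continuous graph over $\{y:\gamma(0)+\varepsilon f(y)\le t\}$. For $t\ge\gamma(0)$ this set is the equator, an equatorial band, or all of $\Sp^2$. Hence every level set is path-connected.

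Over a polar disc where $f=1$, we have $G_\varepsilon(0,y)=\gamma(0)+\varepsilon$ and $|\nabla G_\varepsilon|\le C|x|$. Since $1/|x|$ is not integrable, $\int_{s\le r}(r^2-s^2)/|\nabla s|=\infty$ whenever
\[
\frac1{\gamma(0)+\varepsilon}<r\le\frac1{\gamma(0)}=\max s .\qedhere
\]
\end{proof}

For analytic metrics, \cite[Appendix C]{Manea} shows that critical surfaces are the only local obstruction to finiteness. We recall that argument, and then use connectedness to exclude such surfaces above the minimum level.

\begin{proof}[Proof of Theorem \ref{th:finite}(b)]
The function $G$ is analytic away from $p$. So we may take the coordinates in \eqref{eq:normal} and the function $f$ to be analytic, with $y$ ranging over a disc. Let $Z_2$ be the set of points of $Z$ near which $Z$ is a surface. In each chart there are two cases.

If $f$ is not constant, then $\{Df=0\}$ is nowhere dense, so the chart misses $Z_2$. Moreover, $\int w^{-1}\dd x\le C(1+|\log|Df||)$. The logarithm of the non-zero analytic function $|Df|^2$ is locally integrable, so $w^{-1}$ is locally integrable in the chart.

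If $f$ is constant, then $Z=Z_2=\{x=0\}$ in the chart, and $G=\mathrm{const}+x^2/2$.

It follows that $Z_2$ is a compact surface, possibly empty. Suppose that $G$ takes a value $t_0>\min G$ on one of its components. That component has a neighbourhood $\Omega$ with $G\ge t_0$ on $\overline\Omega$ and $G>t_0$ on $\partial\Omega$. The minimum of $G$ is then attained outside $\overline\Omega$. For $t_0<t<\min_{\partial\Omega}G$, the level set $\{G=t\}$ meets both $\Omega$ and $M\setminus\overline\Omega$, but not $\partial\Omega$. Taking $t$ regular contradicts connectedness.

Hence $Z_2\subset\{s=\max s\}$. Near $Z_2$, the function $((\max s)^2-s^2)/w$ is $O(|x|)$. Together with the first case and \eqref{eq:pole}, this shows that it is integrable on $M$. So
\[
\int_0^r(r^2-t^2)B(t)\dd t=\int_0^r2\tau\int_0^\tau B(t)\dd t\dd\tau
\]
is finite at $r=\max s$, and therefore finite and absolutely continuous on $[0,\max s]$. The other terms of $\QM$ are covered by Lemma \ref{lem:AC}.
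\end{proof}

\end{document}
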